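\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\heading}[1]{\section*{\normalsize\bfseries #1}}

\begin{document}

\begin{center}
{\Large\bfseries UNIVERSAL CELLULAR AUTOMATA\\[4pt]
AND THE PERCOLATION THRESHOLD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dhar, Lakdawala, Mandal and Wadia embedded a universal Turing machine in an 18-state cellular automaton and filled the rest of the rule-table at random. In simulations, the resulting universal rules fell into different Wolfram classes, in a way that depended on the initial conditions. We prove a general and quantitative form of this result when the number of states $k$ is large. For any embedded machine, a typical completion with Langton parameter $\lambda$ follows oriented site percolation of density $\lambda$, for a number of steps that grows as a power of $k$. It is ordered below the percolation threshold, chaotic above it, and has long transients only at the threshold. For a nearest-neighbour chain, the percolation law holds simultaneously for all $\lambda$ and all product initial distributions whose atoms are small compared with $1/\sqrt{\log k}$. This scale is optimal. We also obtain the limiting entropy and mutual information along a lambda-string. For $\lambda\le(\log k)^{-5}$ we control all initial configurations at all times, and find typical universal rules in Class 1.
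\end{abstract}

\heading{1. Introduction}

A universal computer is defined by what it can be programmed to do. The Wolfram class of a cellular automaton (CA) describes what it does from a random start. Wolfram \cite{wolfram} conjectured that the complex rules of his Class 4 are universal, and Langton \cite{langton} proposed that such rules lie at a phase transition between order and chaos.

Dhar, Lakdawala, Mandal and Wadia \cite{dlmw} tested this picture from the side of computation. They fixed the entries of a rule-table needed to run a universal Turing machine and chose the others at random. All these rules are universal, yet in simulations they appeared to populate Classes 2, 3 and 4. The authors concluded that a classification must take the initial conditions into account. Their evidence was numerical. It left open where the classes lie, and how far the initial conditions matter.

In this paper we answer both questions for tables with many states. Our main result is that the behaviour of a typical universal completion is given by oriented percolation, whatever machine it contains. One and the same random table has this property for every product initial distribution with entropy well above $\frac12\log\log k$, provided no single state is too likely. Below that scale the statement fails. As a consequence we prove the sharpness of the order--chaos transition, for which Wootters and Langton \cite{wl} gave numerical and mean-field evidence.

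Section 2 recalls the Wolfram classes and fixes the observables. Section 3 reviews earlier work on random rules and the facts about percolation that we use. Section 4 defines the ensemble of universal rules. The main results and their proofs are in section 5, and section 6 discusses their limits. The information-theoretic argument is given in the appendix.

\heading{2. The Wolfram Classes}

Let $S$ be a set of $k$ states, one of which is the blank $0$. Let $\cN\subset\Z^d$ be a neighbourhood of $\nu\ge2$ sites. A rule-table $f$ assigns a state to each \emph{template} in $S^{\cN}$, and assigns $0$ to the all-blank template. The evolution is
\[
x^{s+1}_i=f\big((x^s_{i+j})_{j\in\cN}\big),
\]
and we write $F$ for the map $x^s\mapsto x^{s+1}$. By \emph{the chain} we mean the case $d=1$, $\cN=\{-1,0,1\}$, studied in \cite{dlmw}. Logarithms are natural.

A space-time point $(i,s)$ is a \emph{cell} in \emph{row} $s$. Its \emph{parents} are the cells $(i+j,s-1)$, $j\in\cN$. The \emph{cone} $C_t$ consists of $(0,t)$ and all its ancestors down to row $0$. We put $V=|C_t|$, so that $V=(t+1)^2$ for the chain. The initial word on row $0$ determines all states in the cone. Its \emph{pattern} $\omega\subset C_t$ is the set of non-blank cells.

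Initial states are drawn independently from a distribution $p$ on $S$. We write $P_p$ for the resulting probability \emph{with the table held fixed}. The density of activity is
\[
\rho_t=P_p\big(x^t_0\ne0\big).
\]

Wolfram's four classes are the homogeneous, the periodic, the chaotic and the complex. They are qualitative, and we read them through the following signatures.
\begin{itemize}
\item \emph{Ordered} (Classes 1 and 2): the density falls exponentially to zero or to a negligible residue.
\item \emph{Chaotic} (Class 3): the density relaxes exponentially to a positive value, and non-blank states do not repeat.
\item \emph{Complex} (Class 4): the density relaxes slowly, so that transients are long.
\end{itemize}
The theorems below are statements about the observables themselves and do not depend on this dictionary.

Since \cite{dlmw}, the relation between universality and dynamics has mostly been studied through particular rules. Cook \cite{cook} proved that the Class 4 rule 110 is universal. Kari, Salo and T\"orm\"a \cite{kst} built a universal reversible CA that is chaotic in Devaney's sense. Theyssier \cite{mirage} surveys constructions that hide universality behind simple dynamics, and the case of Class 3 is discussed in \cite{msz}. Boyer and Theyssier \cite{bt} showed that universality is typical in certain families with local symmetries. These works do not determine how a \emph{typical} universal rule behaves from a random start.

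\heading{3. Phase transitions and percolation}

Langton's parameter $\lambda$ is the fraction of templates with a non-blank value. As $\lambda$ increases, the simulated entropy rises and the mutual information between cells passes through a peak \cite{langton,lpl}. The meaning of these observations for computation was questioned in \cite{mhc}.

Wootters and Langton \cite{wl} argued that the transition becomes sharp when $k\to\infty$ with the neighbourhood fixed. The heuristic that a large random table acts as if it were redrawn at every use belongs to this literature. It is akin to the annealed approximation of Derrida and Pomeau \cite{dp}. The rigorous work on random tables with many states that we know of concerns other questions, such as periodic solutions \cite{gl} and the images of iterates \cite{gk}.

If the table really were redrawn at every use, the pattern would be that of \emph{oriented site percolation}. Declare each cell above row $0$ open with probability $\lambda$, independently. Every cell of row $0$ is \emph{wet}, and a higher cell is wet if it is open and has a wet parent. Let $Q_\lambda$ be the law of the wet set. Put
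\[
\theta_t(\lambda)=Q_\lambda\big((0,t)\text{ is wet}\big),\qquad
\theta(\lambda)=\lim_{t\to\infty}\theta_t(\lambda),\qquad
\lambda_c=\inf\{\lambda:\theta(\lambda)>0\}.
\]
The limit exists because $\theta_t$ decreases with $t$. For the chain $0<\lambda_c<1$ \cite{durrett}, and we use the following known facts. The positive constants $C$ and $\gamma$ depend on $\lambda$.
\begin{enumerate}
\item[(P1)] If $\lambda<\lambda_c$, then $\theta_t\le Ce^{-\gamma t}$ \cite{ab,menshikov}.
\item[(P2)] If $\lambda>\lambda_c$, then $0\le\theta_t-\theta\le Ce^{-\gamma t}$ (the exponential death bound of \cite{hs}).
\item[(P3)] $\theta(\lambda_c)=0$ \cite{bg}, and $\theta$ is continuous on $[0,1]$ \cite{hs}.
\item[(P4)] $\theta_t(\lambda_c)\ge1/(2t+1)$.
\end{enumerate}
The standard proof of (P4) is short. Let $\varphi_t$ be the expected number of cells of row $0$ joined to $(0,t)$ by a path that is open above row $0$. Then $\varphi_{t+s}\le\varphi_t\varphi_s$ and $\theta_t\le\varphi_t\le(2t+1)\theta_t$. Since $\varphi_t$ is a polynomial in $\lambda$, the inequality $\varphi_t(\lambda_c)<1$ would persist slightly above $\lambda_c$. It would force $\theta=0$ there, which is impossible.

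\heading{4. Universal rule-tables}

Fix a finite set of states $A$ containing $0$. A \emph{machine table} assigns values in $A$ to some of the templates over $A$, and assigns $0$ to the all-blank template. We call these templates \emph{fixed}. For $S\supset A$, every other template over $S$ is \emph{free}. If the machine table runs a universal computation using only fixed templates, then every completion of it is universal.

The example of \cite{dlmw} comes from Minsky's machine \cite{minsky}, which has tape symbols $q_0=0,q_1,q_2,q_3$ and internal states $t_0,\dots,t_6$. The set $A$ consists of the four symbols and the fourteen \emph{heads} $(t_j,L)$, $(t_j,R)$. The head $(t_j,R)$ reads its right neighbour, and on a right move that neighbour becomes a head. The fixed templates are those over $A$ with at most one head.

Give each free template $q$ a \emph{mark} $U_q$, uniform on $(0,1]$, and a value $Y_q$, uniform on $S\setminus\{0\}$, all independent. Define
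\[
f_\lambda(q)=\begin{cases}Y_q,&U_q\le\lambda,\\ 0,&U_q>\lambda.\end{cases}
\]
The family $(f_\lambda)_{0\le\lambda\le1}$ is a random \emph{lambda-string} through the completions, and $F_\lambda$ denotes its global maps. For Minsky's table with $S=A$, this is a lambda-string through the 18-state rules of \cite{dlmw}. We keep the machine table fixed and let $k=|S|$ grow.

No Class 1 rule was seen in \cite{dlmw}. One does exist among their 18-state rules, with a non-blank homogeneous state.

\begin{proposition}
Complete Minsky's table on $S=A$ by giving every free template the value $h=(t_6,R)$. If $p$ gives positive weight to a head, then almost surely every site is eventually in state $h$ for ever.
\end{proposition}

\begin{proof}
Two adjacent heads both become $h$ and remain so. Suppose that sites $i-1$ and $i$ hold $h$. If the template at $i+1$ contains a second head, its value is $h$. Otherwise it is fixed, and its value is a head, because in state $t_6$ the machine moves right on every symbol. In both cases sites $i$ and $i+1$ hold heads at the next step. A pair of adjacent heads therefore converts every site to its right. Almost surely, such pairs occur arbitrarily far to the left.
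\end{proof}

\heading{5. Universal Computation and the Percolation Threshold}

The idea is simple. As long as no state repeats inside a cone, each cell consults a new entry of the table, and the pattern is a percolation pattern. This handles one initial distribution chosen in advance. We want a statement about the \emph{rule}, so the initial distribution must be allowed to depend on the table. We obtain it by reducing arbitrary distributions to small sub-alphabets, and by proving a deviation bound strong enough to cover all of these at once.

Call an initial word \emph{clean} if it has no blank, and the non-blank states in its cone are pairwise distinct and lie outside $A$.

\begin{theorem}\label{main}
There are constants $c>0$ and $k_0$, depending only on $\nu$ and $|A|$, with the following property. Let $k\ge k_0$, $t\ge1$ and $0<\varepsilon<1$ satisfy $V/\varepsilon\le k^{1/(4\nu)}$. Let $\cE$ be any family of subsets of $C_t$. Then, with probability at least $1-k^{-2}$, the lambda-string satisfies
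\begin{equation}\label{concl}
P_p(\text{not clean})\le\varepsilon,\qquad
\big|P_p(\omega\in\cE)-Q_\lambda(\cE)\big|\le\varepsilon
\end{equation}
simultaneously for every $\lambda\in[0,1]$ and every distribution $p$ with
\begin{equation}\label{diffuse}
\max_{a\in S}p(a)\le c\,(\varepsilon/V)^4\,(\log k)^{-1/(\nu-1)}.
\end{equation}
\end{theorem}

The union bound in the proof follows Erd\H{o}s's argument for Ramsey numbers \cite{erdos} and its use for weak random sources \cite{cg}. The reduction by sampling is in the spirit of property testing \cite{ggr}.

\begin{proof}
Put $\delta=\varepsilon/10$ and
\[
n=\Big\lceil(2\nu+10)\,V^2\delta^{-3}(\log k)^{1/(\nu-1)}\Big\rceil,\qquad
M=\big\lfloor\delta n^\nu/V^2\big\rfloor .
\]
The hypothesis on $V/\varepsilon$ gives $n^\nu=O(k^{3/4}\log^2k)$. Also $M\ge\delta n^\nu/(2V^2)$. Hence, for large $k$,
\begin{equation}\label{param}
V^2\le\delta n,\qquad (|A|+2)\,n^\nu\le k-1,\qquad
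2\delta^2M\ge(2\nu+10)\,n\log k .
\end{equation}

\emph{Step 1: one $\lambda$ and one sub-alphabet.}
Fix $\lambda$ and a set $B\subset S\setminus A$ of $n$ states. Write $P_B$ for $P_p$ with $p$ uniform on $B$. We show that
\begin{equation}\label{step1}
P_B(\text{not clean})\le6\delta,\qquad
\big|P_B(\omega\in\cE)-Q_\lambda(\cE)\big|\le6\delta,
\end{equation}
except for a set of tables of probability at most $10e^{-2\delta^2M}$.

Draw $M$ independent initial words with letters uniform in $B$, each on its own copy of the cone. Give every cell above row $0$, in every copy, a coin that is open with probability $\lambda$ and a label that is uniform on $S\setminus\{0\}$, all independent. Compute the cones one after another, row by row. When a free template is met for the first time, give it the label of the current cell if that cell's coin is open, and the value $0$ otherwise. At the end, fill in the remaining free entries independently.

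Each entry is assigned from a coin and a label not previously used. The resulting table therefore has the law of $f_\lambda$, and it is independent of the words. The coins of the $m$th cone define a wet set $W_m$. These sets are independent with law $Q_\lambda$.

Call the $m$th cone \emph{spoiled} if one of the following occurs.
\begin{enumerate}
\item[(a)] Two letters of its initial word are equal.
\item[(b)] A template used for its row $1$ was met in an earlier cone.
\item[(c)] One of its labels lies in $A\cup B$, or equals another label of the first $m$ cones.
\end{enumerate}
Each template used for row $1$ is uniform on $B^{\cN}$, and at most $MV$ templates have been met before. Given the earlier cones, the three events thus have probabilities at most
\[
\frac{V^2}{n},\qquad \frac{MV^2}{n^\nu},\qquad \frac{V(|A|+n+MV)}{k-1}.
\]
By (\ref{param}) and the choice of $M$, each is at most $\delta$. The number of spoiled cones is therefore stochastically dominated by a binomial variable with parameters $M$ and $3\delta$.

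Consider an unspoiled cone. The templates used for row $1$ are free. They are distinct by (a), and new by (b). Proceeding inductively, a template used for a higher row is either all blank or contains a label of this cone. By (c), such a label lies outside $A$, occurs in no earlier cone, and occurs at only one cell of this cone. Its position within the template thus identifies the cell being computed. So the template is free and is met for the first time. It follows that every cell with a non-blank parent uses its own coin and label. The word is clean, and its pattern is $W_m$.

We now apply Hoeffding's inequality \cite{hoeffding} three times. Outside an event of probability $5e^{-2\delta^2M}$, all of the following hold.
\begin{itemize}
\item At most $4\delta M$ cones are spoiled.
\item The fraction of $m$ with $W_m\in\cE$ is within $\delta$ of $Q_\lambda(\cE)$.
\item The fraction of words with pattern in $\cE$ is within $\delta$ of $P_B(\omega\in\cE)$.
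\end{itemize}
For the last item we condition on the table, given which the words are still independent. Together these give the second inequality of (\ref{step1}). The same argument applied to the event ``not clean'' gives the first.

\emph{Step 2: all $\lambda$ and all sub-alphabets.}
Divide $[0,1]$ into intervals of length $\eta=k^{-2\nu-3}$. There are at most $k^n$ sets $B$ and $2k^{2\nu+3}$ endpoints. By (\ref{param}), the probability that (\ref{step1}) fails for some set and some endpoint is at most
\[
20\,k^{\,n+2\nu+3-(2\nu+10)n}\le20k^{-6}.
\]
There are at most $k^\nu$ marks, so the probability that two of them lie in the same closed interval is at most $k^{2\nu}\eta=k^{-3}$. The two exceptional events have total probability at most $k^{-2}$.

Outside these events, every $f_\lambda$ equals $f_{\lambda'}$ for an endpoint $\lambda'$ with $|\lambda-\lambda'|\le\eta$. Moreover $|Q_\lambda(\cE)-Q_{\lambda'}(\cE)|\le V\eta\le\delta$. Hence (\ref{step1}) holds for every $\lambda$ and every $B$, with $7\delta$ in place of $6\delta$.

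\emph{Step 3: all distributions.}
Choose $c$ so small that (\ref{diffuse}) implies
\[
\max_ap(a)\le\frac{\delta}{V(n+|A|)}.
\]
Draw $b_1,\dots,b_n$ independently from $p$. In turn, set $b_j'=b_j$ if $b_j\notin A\cup\{b'_1,\dots,b'_{j-1}\}$, and otherwise let $b'_j$ be the first state outside that set in some fixed order. Then $B=\{b'_1,\dots,b'_n\}$ is an $n$-element subset of $S\setminus A$. For each $j$, the probability that $b'_j\ne b_j$ is at most $\delta/V$.

Give each site of row $0$ an independent uniform index in $\{1,\dots,n\}$. Form one word from the corresponding letters $b'_j$ and another from the letters $b_j$. The two words differ with probability at most $\delta$. The law of the first is a mixture of the laws $P_B$. The second has law $P_p$ given that the indices are distinct, and they fail to be distinct with probability at most $V^2/n\le\delta$.

Thus $P_p$ is within total variation distance $2\delta$ of a mixture of the $P_B$. With Step 2, this proves (\ref{concl}) with error $9\delta\le\varepsilon$.
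\end{proof}

Take for $\cE$ the event that the top cell is non-blank. Since $V$ is polynomial in $t$, there is an $\alpha>0$ such that $\rho_t\to\theta(\lambda)$ in probability whenever $t,k\to\infty$ with $t\le k^\alpha$ and $p$ is uniform. This holds in every dimension and for every neighbourhood. The transition therefore becomes sharp, as Wootters and Langton expected, and it lies at $\lambda_c$. For the chain we can say more.

\begin{corollary}\label{classes}
For the chain, with probability tending to $1$ as $k\to\infty$,
\begin{equation}\label{window}
|\rho_t-\theta_t(\lambda)|\le k^{-1/36}
\end{equation}
for all $\lambda$, all $1\le t\le k^{1/36}-1$, and all $p$ with $\max_ap(a)\le k^{-1/2}$. For these $t$ and $p$, and for $\lambda$ fixed, the following hold when $k$ is large.
\begin{enumerate}
\item[(i)] If $\lambda<\lambda_c$, the rule is ordered: $\rho_t\le Ce^{-\gamma t}+k^{-1/36}$. A ring of $N$ sites, with $\log^2k\le N\le k^{1/72}$, becomes blank for ever within $O(\log k)$ steps, with probability at least $1-2k^{-1/72}$.
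\item[(ii)] If $\lambda>\lambda_c$, the rule is chaotic: $|\rho_t-\theta(\lambda)|\le Ce^{-\gamma t}+k^{-1/36}$, where $\theta(\lambda)>0$. With probability at least $1-k^{-1/36}$, no non-blank state occurs twice in the cone.
\item[(iii)] If $\lambda=\lambda_c$, the rule has long transients: $\rho_t\to0$ as $t,k\to\infty$, but $\rho_t\ge1/(4t+2)$ whenever $4t+2\le k^{1/36}$.
\end{enumerate}
Moreover, $\rho_t\to\theta(\lambda)$ uniformly in $\lambda$ as $t,k\to\infty$ in this range.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\nu=3$ and $\varepsilon=k^{-1/36}$, and take a union bound over $t$. Here $V/\varepsilon\le k^{1/12}$, so the right side of (\ref{diffuse}) exceeds $k^{-1/2}$ for large $k$. This gives (\ref{window}) and the claim about repetitions. The bounds on $\rho_t$ follow from (P1)--(P4).

For the ring, choose $t=O(\log k)$ with $\theta_t\le k^{-1/36}$. Since $N\ge2t+1$, each cone has the same law as on the line. Some site is therefore non-blank at time $t$ with probability at most $N\rho_t\le2k^{-1/72}$.

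Finally, the continuous functions $\theta_t$ decrease to the continuous function $\theta$, so they converge uniformly by Dini's theorem.
\end{proof}

Every rule on the string may be universal, but in the limit only the single point $\lambda_c$ shows the Class 4 signature.

We turn to the role of the initial conditions. For fixed $t$ and $\varepsilon$, condition (\ref{diffuse}) admits the uniform distribution on \emph{any} set of at least a constant times $(\log k)^{1/(\nu-1)}$ states. The next result shows that this order of magnitude cannot be lowered.

\begin{theorem}\label{sharp}
Fix $0<\lambda_1<1$, and put
\[
n_0=\Bigg\lfloor\bigg(\frac{\log k}{2\nu\log\frac1{1-\lambda_1}}\bigg)^{1/(\nu-1)}\Bigg\rfloor .
\]
With probability tending to $1$, there is a set $B\subset S\setminus A$ of $n_0$ states such that, for all $\lambda\le\lambda_1$, every configuration over $B$ becomes blank in one step.
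\end{theorem}

\begin{proof}
Divide $S\setminus A$ into $n_0$ pools, each of size at least $k/(2n_0)$. Suppose that $b_1,\dots,b_{j-1}$ have been chosen from the first $j-1$ pools. Call a state $a$ of the $j$th pool acceptable if every template over $\{b_1,\dots,b_{j-1},a\}$ that contains $a$ has mark greater than $\lambda_1$.

There are at most $\nu n_0^{\nu-1}$ such templates. So $a$ is acceptable with probability at least $(1-\lambda_1)^{\nu n_0^{\nu-1}}\ge k^{-1/2}$. Different candidates involve disjoint sets of templates, none of which has been examined before. The construction therefore fails with probability at most $n_0\exp(-k^{1/2}/(2n_0))$, which tends to $0$.
\end{proof}

A typical universal rule of the chain with $\lambda_c<\lambda<1$ is thus chaotic on all sufficiently spread-out product distributions. The same rule is in Class 1 on a product distribution of entropy $\frac12\log\log k-O(1)$.

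Next we derive the entropy and mutual information along the string. Given a pattern $\omega$, a \emph{path} is a sequence of cells of $\omega$, each followed by one of its parents. For $\Gamma\subset C_t$, let $\cut_\omega(\Gamma)$ be the least size of a set of cells meeting every path from $\Gamma$ to row $0$. Let $X_\Gamma$ be the list of states in $\Gamma$.

\begin{theorem}\label{entropy}
Fix $\lambda$, $t$ and $\Gamma\subset C_t$, and let $p$ be uniform on $S$. As $k\to\infty$, the Shannon entropy of $X_\Gamma$ under $P_p$ satisfies
\[
\frac{H(X_\Gamma)}{\log k}\longrightarrow\sum_\omega Q_\lambda(\omega)\cut_\omega(\Gamma)
\]
in probability over the table.
\end{theorem}

The proof is in the appendix. That a minimum cut governs the information carried by compositions of shared functions on a large alphabet is a theorem of Riis and Gadouleau \cite{rg}. In our case the network is itself random and is generated by the table.

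\begin{corollary}\label{curves}
For the chain, let $k\to\infty$ and then $t\to\infty$, and measure information in units of $\log k$. The entropy of one cell tends to $\theta(\lambda)$. The mutual information of two adjacent cells in the same row tends to a limit $m(\lambda)$. This limit vanishes on $[0,\lambda_c]$, is positive on $(\lambda_c,1)$, and tends to $0$ at both ends of $(\lambda_c,1)$.
\end{corollary}

\begin{proof}
Take the cells $u=(0,t)$ and $v=(1,t)$ of $C_{t+1}$. The cut of one cell is the indicator that it is wet, which gives the entropy. By Theorem \ref{entropy} and Menger's theorem, the normalised mutual information tends to
\[
m_t=Q_\lambda(u,v\text{ are wet})-Q_\lambda(u,v\text{ have disjoint wet paths to row }0).
\]
Both terms decrease with $t$, so $m=\lim m_t$ exists. Clearly $m\le\theta$. By (P3), this settles the behaviour below and at $\lambda_c$.

Suppose that $u$ and $v$ are open, their common parent $(0,t-1)$ is wet, and their other three parents are closed. Then both are wet, and all their paths pass through that parent. Hence $m\ge\lambda^2(1-\lambda)^3\theta(\lambda)$.

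Paths from $u$ with steps in $\{-1,0\}$ never meet paths from $v$ with steps in $\{0,1\}$. Hence $m\le2(1-\theta')$, where $\theta'$ is the analogue of $\theta$ for two parents. Since $\theta'\to1$ as $\lambda\to1$ \cite{durrett}, the proof is complete.
\end{proof}

These are the rising entropy and the peaked mutual information reported in \cite{dlmw}. In this limit the entropy has no jump, and the peak lies above the transition.

So far the time has been limited to a power of $k$. Near the ordered end of the string we can remove this limit, together with every assumption on the initial configuration.

\begin{theorem}\label{collapse}
For the chain, put $\lambda_k=(\log k)^{-5}$ and $T=\lceil6\log k\log\log k\rceil$. With probability tending to $1$, for all $\lambda\le\lambda_k$,
\[
F_\lambda^T(S^{\Z})\subset A^{\Z}\qquad\text{and}\qquad F_\lambda=F_0\ \text{ on }A^{\Z}.
\]
\end{theorem}

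\begin{proof}
With probability at least $1-|A|^3\lambda_k$, every free template over $A$ has mark greater than $\lambda_k$. This gives the second claim.

Suppose that the first claim fails for some $\lambda\le\lambda_k$. Then some cone $C_T$ has a state outside $A$ at its top. Let $D_j$ be the set of states outside $A$ that occur in its top $j+1$ rows. These sets increase with $j$, and $1\le|D_j|\le(T+1)^2$. For large $k$,
\[
(1+1/\log k)^T\ge(\log k)^3>(T+1)^2 .
\]
Hence there is a $j<T$ for which $D=D_j$ and $D'=D_{j+1}$ satisfy $|D'\setminus D|\le|D|/\log k$. Each $a\in D$ is the value of a template $q$ over $D'\cup A$. Since $a\notin A$, this template is free, with $Y_q=a$ and $U_q\le\lambda_k$.

We count such structures with $|D|=n$. There are at most $(ek/n)^n$ choices of $D$, and at most $k^{n/\log k}=e^n$ choices of $D'\setminus D$. There are at most $(2n+|A|)^{3n}$ choices of the $n$ templates. These are distinct, so they have the required marks and values with probability $(\lambda_k/(k-1))^n$. The expected number of structures is therefore at most
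\[
\left(\frac{2e^2(2n+|A|)^3\lambda_k}{n}\right)^{n}\le(Kn^2\lambda_k)^n,
\]
where $K$ depends only on $|A|$. Since $n\le(T+1)^2$, we have $Kn^2\lambda_k\le(\log k)^{-1/2}$ for large $k$. The sum over $n\ge1$ tends to $0$.
\end{proof}

As an application, let the machine table be a complete intrinsically universal rule on $A\setminus\{0\}$, such as the four-state rule of \cite{or}. Every completion can then simulate every one-dimensional CA. Under $F_0$, any template containing a blank has a blank value, so blanks spread at unit speed.

If the initial configuration contains $2T+1$ consecutive blanks, then at time $T$ it lies in $A^\Z$ and contains a blank. Every site is therefore eventually blank for ever. Thus, for $\lambda\le(\log k)^{-5}$, almost all these universal rules are in Class 1 on the infinite line, for every product distribution with $p(0)>0$.

\heading{6. Conclusions and Remarks}

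For rules with many states, both observations of \cite{dlmw} now have a precise form. A typical universal completion is ordered or chaotic according to the position of $\lambda$ relative to the percolation threshold, and the embedded machine has no influence on that threshold. The initial conditions do matter, but for product distributions their influence disappears once the atoms are small compared with $(\log k)^{-1/(\nu-1)}$.

Some limits of these results should be stated. Apart from Proposition 1, they concern large $k$ and give no estimate at $k=18$. The exponents have not been optimised. Our entropies are taken over initial conditions, whereas those of \cite{dlmw} were estimated from frequencies in time. At $\lambda_c$ we have established long transients, but not the interacting mobile structures that are also associated with Class 4.

Theorem \ref{collapse} cannot hold for a fixed $\lambda\in(0,1)$. Each state outside $A$ is, independently, a stable isolated cell on a blank background with probability $\lambda(1-\lambda)^2/(k-1)$. Such a state exists with limiting probability $1-e^{-\lambda(1-\lambda)^2}$. These Class 2 structures are rare enough to fall within the error term of (\ref{window}).

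We do not know the behaviour on the infinite line, at fixed $\lambda$, at times far beyond any power of $k$. There the table is reused, and rare seeds, including programs for the embedded machine, have time to spread. It would be interesting to know whether $\lambda_c$ still separates order from chaos in that regime.

\heading{Appendix A. Entropy and Minimum Cuts}

The entropy of a finite random variable is $H(X)=-\sum_xP(x)\log P(x)$. The mutual information of $X$ and $Y$ is $H(X)+H(Y)-H(X,Y)$. We use two standard facts: conditioning does not increase entropy, and $H(X)\ge-\log\sum_xP(x)^2$.

\begin{proof}[Proof of Theorem \ref{entropy}]
Let $E_\omega$ be the event that the initial word is clean and has pattern $\omega$. There are finitely many patterns. By Theorem \ref{main}, both $P_p(E_\omega)$ and the probability of the pattern $\omega$ tend to $Q_\lambda(\omega)$, in probability over the table.

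\emph{Upper bound.}
Fix $\omega$ and a minimum cut $K$. Consider a non-blank cell all of whose paths to row $0$ meet $K$. Either it lies in $K$, or it lies above row $0$ and all its non-blank parents have the same property. By induction on the row, its state is determined by $\omega$ and $X_K$. Hence so is $X_\Gamma$, and
\[
H(X_\Gamma)\le V\log2+\log k\sum_\omega P_p(\omega)\cut_\omega(\Gamma).
\]

\emph{Lower bound.}
Fix $\omega$ with $Q_\lambda(\omega)>0$, and put $\kappa=\cut_\omega(\Gamma)$. Take two independent initial words, evolved by the same table, with states $X$ and $X'$. Let $g$ be the probability, for a given table, that both words lie in $E_\omega$ and $X_\Gamma=X'_\Gamma$. We claim that the average of $g$ over the table is at most $2^V(k-1)^{-\kappa}$.

Expose the whole first cone. Then expose the second cone cell by cell in order of rows, reading table entries only when they are needed. Call a cell $u$ a \emph{hit} if $X'_u=X_u\ne0$ and, in addition, either $u$ is in row $0$ or its template in the second cone is free and has not been read before. Given the past, each cell is a hit with probability at most $1/(k-1)$. So there are at least $\kappa$ hits with probability at most $2^V(k-1)^{-\kappa}$.

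Suppose now that the event defining $g$ occurs. Let $K$ consist of the cells $u\in\omega$ with $X_u=X'_u$ that either lie in row $0$ or have different templates in the two cones. Follow a path down from $\Gamma$. The two cones agree at its first cell, and they continue to agree until the path meets $K$, which it does at row $0$ at the latest. Thus $K$ is a cut, and $|K|\ge\kappa$.

Every $u\in K$ is a hit. This is clear in row $0$. For $u$ above row $0$, its template in the second cone is free, because its value lies outside $A$. That template was not read at $u$ in the first cone, by the definition of $K$. Nor was it read at another cell of either cone, since the state $X_u$ would then occur twice in a clean cone. This proves the claim.

By Markov's inequality, $g\le k^{-\kappa}\log k$ with probability tending to $1$. Then, still with probability tending to $1$,
\[
H(X_\Gamma\mid E_\omega)\ge-\log\frac{g}{P_p(E_\omega)^2}\ge\kappa\log k-\log\log k-O(1).
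\]
Finally, $H(X_\Gamma)\ge\sum_\omega P_p(E_\omega)\,H(X_\Gamma\mid E_\omega)$. After division by $\log k$, this matches the upper bound.
\end{proof}

\end{document}
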